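\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{epigraph}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\low}[2]{\underline{v}_{#1}(\s_{-#2})}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\eps}{\varepsilon}
\floatname{algorithm}{Mechanism}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly Tight Approximation for Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

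\begin{document}
\maketitle

\begin{abstract}
We study auctions with interdependent values in which each bidder privately holds both a signal and a valuation function. For a single item and monotone valuations that are submodular over signals (SOS), Eden et al.\ (2023) gave a truthful $5.55$-approximation to the optimal welfare, and Eden et al.\ (2024) improved the factor to $5$. We give a truthful $2.6$-approximation. It holds under every matroid constraint, which answers an open question of the latter paper, and it improves the best bound known even for public valuations. For $d$-self-bounding valuations we show that the optimal factor is $d+2-o(1)$, where it was previously known up to a multiplicative constant. Finally, we show that no truthful mechanism beats $15/7$ for private monotone SOS valuations, so the known lower bound of $2$ is not tight.
\end{abstract}

\setlength\epigraphwidth{7.5cm}
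\setlength\epigraphrule{0pt}
\epigraph{\emph{``Noise makes financial markets possible, but also makes them imperfect.''}}{---Fischer Black}

\section{Introduction}

In many auctions, what a good is worth to one bidder depends on what the others know. A firm bidding for drilling rights, for instance, would revise its value after reading a rival's survey. The interdependent values model~\cite{MW82,Wilson69} describes this by giving each bidder $i$ a private signal $s_i$ and a valuation function $v_i(s_1,\ldots,s_n)$ of all the signals. A bidder can then lower her rivals' values by misreporting, and optimal welfare can be achieved truthfully only under strong conditions such as single crossing~\cite{DM00}.

Approximation allows much weaker conditions. Eden, Feldman, Fiat, Goldner and Karlin~\cite{EFFGK19} introduced \emph{submodularity over signals} (SOS), which says that a signal matters less when the other signals are higher. For publicly known monotone SOS valuations they gave a $4$-approximation and a lower bound of $2$.

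Eden, Goldner and Zheng~\cite{EGZ22} dropped the assumption that the valuation functions are public, and obtained an $O(\log^2 n)$-approximation for a single item. The first constant, $5.55$, is due to Eden, Feldman, Goldner, Mauras and Mohan~\cite{EFGMM23}. Their theorem covers the larger class of \emph{$d$-self-bounding} valuations, where it gives a factor of $4\ln 2\cdot(d+1)$ against a lower bound of $d+1$. Monotone SOS valuations are $1$-self-bounding, and all SOS valuations are $2$-self-bounding. Eden, Feldman, Mauras and Mohan~\cite{EFMM24} then improved $5.55$ to $5$. They posed two problems, which we summarize as follows.
\begin{quotation}
\noindent\emph{How close to $2$ can the approximation factor for private SOS valuations be brought? Can a constant factor be achieved when the set of winners is subject to a matroid constraint?}
\end{quotation}
One mechanism answers the second question and closes most of the gap in the first.

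\vspace{2mm}
\noindent\textbf{Main Theorem.} Under every matroid constraint, there is a truthful mechanism that gives a $2.6$-approximation to the optimal welfare for private monotone SOS valuations. For private $d$-self-bounding valuations, there is one with factor
\[
\alpha_d=\frac{d+2+\sqrt{d^2+4d}}{2}<d+2 .
\]

It is natural to hope that the old lower bounds, $2$ and $d+1$, are the true answers. We disprove both statements, already for a single item. For $d$-self-bounding valuations no truthful mechanism beats $d+2-2/\sqrt d$, so the Main Theorem is optimal up to an additive term that vanishes as $d$ grows. For private monotone SOS valuations no truthful mechanism beats $15/7$. Table~\ref{tab:results} collects the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{Upper bound} & \multicolumn{2}{c|}{Lower bound (one item)}\\
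\cline{2-5}
Private valuations & previous (one item) & new (any matroid) & previous & new\\
\hline
monotone SOS & $5$ \cite{EFMM24} & $2.6$ & $2$ \cite{EFFGK19} & $15/7\approx 2.14$\\
SOS & $8.32$ \cite{EFGMM23} & $2+\sqrt3\approx 3.73$ & $2$ \cite{EFFGK19} & $3$\\
$d$-self-bounding & $2.78(d+1)$ \cite{EFGMM23} & $\alpha_d<d+2$ & $d+1$ \cite{EGZ22} & $d+2-2/\sqrt d$\\
\hline
\end{tabular}
\caption{Approximation factors of truthful mechanisms.}
\label{tab:results}
\end{table}

As in~\cite{EFGMM23,EFMM24}, truthfulness is ex post with respect to the other bidders, and in expectation over the mechanism's coins. Our results have two consequences for the comparison with public valuations. First, Feldman~\cite{Feldman26} recently proved that $3$ is the optimal factor for \emph{universally} truthful mechanisms with public monotone SOS valuations. Our factor of $2.6$ improves on this, and shows that truthfulness in expectation is strictly more powerful. Second, our lower bound of $15/7$ uses binary signals, for which public valuations admit a $2$-approximation~\cite{AT21}. So with binary signals, private valuations are provably harder than public ones.

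We do not determine the exact constant for monotone SOS valuations, which remains between $15/7$ and $2.6$. Also, our lower bound for $d$-self-bounding valuations uses non-monotone functions, as the definition in~\cite{EFGMM23} permits. We do not know whether it holds for monotone ones.

\subsection{Related Work}

The closest works are~\cite{EGZ22,EFGMM23,EFMM24}, and we use their framework: each bidder's value is compared with \emph{lower estimates} of her rivals' values, which she cannot influence, and the resulting allocation is scaled down until it is feasible. The mechanism of~\cite{EFGMM23} rounds all values to a common random grid and breaks ties in random order. It extends to identical items with a factor of $8\ln 2\cdot(d+1)$. The $5$-approximation of~\cite{EFMM24} uses an eating process, analyzed through LP duality. That paper also gives a $(d+1)$-approximation under matroid constraints for the narrower class of $d$-critical valuations, by running the greedy algorithm on lower estimates. Our mechanism is their greedy filter applied to randomly perturbed values. The choice of perturbation and its analysis are the new ingredients. Perturbing scores to stabilize a maximizer is familiar from online learning~\cite{KV05}.

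For public monotone SOS valuations and a single item, the factor $4$ of~\cite{EFFGK19} was improved to $3.315$ by Lu, Sun and Zhou~\cite{LSZ22}, and to $3$ by Feldman~\cite{Feldman26}. Amer and Talgam-Cohen~\cite{AT21} obtained the optimal factor $2$ for binary signals. Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of computing the best mechanism for given public valuations. Our implementation for general matroids uses a Bernoulli factory, a tool brought to mechanism design by Dughmi, Hartline, Kleinberg and Niazadeh~\cite{DHKN21}.

\subsection{Organization}

Section~\ref{sec:prelim} sets up the model, the valuation classes and the matroid facts we need. Section~\ref{sec:ideas} explains the mechanism informally for a single item. Section~\ref{sec:upper} proves the Main Theorem, and Section~\ref{sec:lower} proves the lower bounds.

\section{Model and Preliminaries}\label{sec:prelim}

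\subsection{Interdependent Valuations and Truthful Mechanisms}

There are $n$ bidders. The \emph{type} of bidder $i$ is private, and consists of a signal $s_i\in S_i$ and a valuation function $v_i:S_1\times\cdots\times S_n\to\R_+$. At the signal profile $\s$, her value for being served is $v_i(\s)$. The sets of bidders that may be served together are the independent sets of a public matroid on $[n]$. A single item is the uniform matroid of rank $1$, and $m$ identical items with unit-demand bidders form the uniform matroid of rank $m$. We assume that every singleton is independent. (A bidder who can never be served may be treated as having value zero.)

A mechanism maps the reports $(\s,\vals)$ to a random independent set and to payments. We write $x_i(\s,\vals)$ for the probability that $i$ is served, and $p_i(\s,\vals)$ for her expected payment.

\begin{definition}[EPIC-IR]
A mechanism is \emph{ex-post incentive compatible and individually rational} (EPIC-IR), or \emph{truthful}, if for all $\s,\vals$, every bidder $i$ and every type $(s_i',v_i')$,
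\[
x_i(\s,\vals)\,v_i(\s)-p_i(\s,\vals)\ \ge\ \max\big\{0,\ x_i(s_i',\s_{-i},v_i',\vals_{-i})\,v_i(\s)-p_i(s_i',\s_{-i},v_i',\vals_{-i})\big\}.
\]
\end{definition}

Let $\OPT$ be the maximum of $\sum_{i\in I}v_i(\s)$ over independent sets $I$. A mechanism is an \emph{$\alpha$-approximation} if $\sum_i x_i(\s,\vals)v_i(\s)\ge\OPT/\alpha$ for all $\s,\vals$. Valuations are \emph{public} if $\vals$ is fixed and only signals are reported. Upper bounds for private valuations apply to public ones, and lower bounds transfer in the other direction.

Our lower bounds use only the following standard consequence of truthfulness.

\begin{lemma}\label{lem:mono}
Suppose that two instances differ only in the type of bidder $i$, and that her value is strictly higher in the first. Then a truthful mechanism serves her with at least as high a probability in the first instance as in the second.
\end{lemma}
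\begin{proof}
Let $w>w'$ be her values and $x,x'$ her probabilities. The sum of the incentive constraints between the two types reads $(w-w')(x-x')\ge0$.
\end{proof}

\subsection{Properties of Valuations over Signals}

Suppose that each $S_i$ is totally ordered. A valuation $v$ is \emph{monotone} if it is non-decreasing in each signal. It is \emph{SOS} if $v(s_i,\s_{-i})-v(t_i,\s_{-i})\le v(s_i,\mathbf t_{-i})-v(t_i,\mathbf t_{-i})$ for every $i$, whenever $\s\ge\mathbf t$ coordinatewise. The \emph{lower estimate} of $v$ with respect to bidder $i$ is $\low{}{i}=\inf_{o_i\in S_i}v(o_i,\s_{-i})$.

\begin{definition}[$d$-self-bounding]
For $d\ge 1$, a valuation $v$ is \emph{$d$-self-bounding} if
\[
\sum_{i=1}^n\big(v(\s)-\low{}{i}\big)\le d\cdot v(\s)\qquad\text{for all }\s.
\]
\end{definition}

\begin{proposition}[\cite{EFGMM23}]\label{prop:sos}
Monotone SOS valuations are $1$-self-bounding, and arbitrary SOS valuations are $2$-self-bounding.
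\end{proposition}

When $\s,\vals$ are fixed, we write $w_j=v_j(\s)$ and $\delta_{ji}=1-\low{j}{i}/w_j$, with $\delta_{ji}=0$ if $w_j=0$. Thus $\delta_{ji}$ is the fraction of $j$'s value that $i$ can remove. For $d$-self-bounding valuations,
\begin{equation}\label{eq:budget}
\low{j}{i}=(1-\delta_{ji})w_j,\qquad \delta_{ji}\in[0,1],\qquad \sum_{i=1}^n\delta_{ji}\le d .
\end{equation}
Our mechanism only asks for the $n^2$ numbers $w_j$ and $\low{j}{i}$, $i\ne j$. For monotone valuations and signal spaces with least elements, each is a single value query.

\subsection{Matroids}

A set $C$ \emph{spans} $i$ if $\rk(C\cup\{i\})=\rk(C)$. Let $P$ be the set of $\x\in\R_+^n$ with $\sum_{i\in S}x_i\le\rk(S)$ for all $S\subseteq[n]$. We call $\x$ \emph{feasible} if $\x\in P$.

\begin{proposition}[\cite{Edmonds70,Cunningham84}]\label{prop:polytope}
A vector is feasible if and only if it is the vector of marginals of a distribution over independent sets. Given an independence oracle, one can test feasibility, and find such a distribution, in polynomial time.
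\end{proposition}

For weights $\ba\in\R_+^n$ and $S\subseteq[n]$, define the \emph{threshold} of $i$ by
\[
\tau_i(\ba,S)=\max\Big\{\min_{j\in C}a_j\ :\ C\subseteq S\setminus\{i\}\text{ spans }i\Big\},
\]
or $0$ if there is no such $C$. It does not depend on $a_i$, and it is non-decreasing in $\ba$ and in $S$. For a single item it is the highest weight in $S\setminus\{i\}$.

The \emph{greedy set} $G(\ba,S)$ is obtained by scanning the bidders of $S$ that have positive weight, from heaviest to lightest, and keeping each one who is not spanned by those already kept.

\begin{lemma}\label{lem:greedy}
Suppose that the positive entries of $\ba$ are distinct. Let $i\in S$ and $\tau=\tau_i(\ba,S)$.
\begin{enumerate}
\item[(a)] $i\in G(\ba,S)$ if and only if $a_i>\tau$.
\item[(b)] If $i\notin G(\ba,S)$, then $G(\ba,S)=G(\ba,S\setminus\{i\})$.
\item[(c)] If $\tau>0$, then $\{j\in G(\ba,S\setminus\{i\}):a_j\ge\tau\}$ spans $i$.
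\end{enumerate}
\end{lemma}
\begin{proof}
Throughout a scan, the bidders kept span all the bidders scanned. For $t>0$, we have $\tau\ge t$ exactly when $\{j\in S\setminus\{i\}:a_j\ge t\}$ spans $i$. Taking $t=a_i$ gives (a), the case $a_i=0$ being trivial. Taking $t=\tau$ gives (c). For (b), removing a bidder who is not kept does not affect the scan.
\end{proof}

\section{Main Ideas of Our Techniques}\label{sec:ideas}

This section is informal and considers a single item. The proofs in later sections do not rely on it.

\paragraph{Starting point: candidates.}
Following~\cite{EGZ22}, call $i$ a candidate if $w_i>\low{j}{i}$ for all $j\ne i$. She cannot influence the right-hand side, so serving each candidate with a fixed probability is truthful. The difficulty is the number of candidates. If every valuation is the average of the signals and every signal in $\{0,1\}$ equals $1$, then all values are $1$, all lower estimates are $1-1/n$, and everybody is a candidate.

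\paragraph{First attempt: independent uniform noise.}
Multiply each bidder's value and lower estimates by her own factor $\xi_j$, uniform on $[0,1]$, and choose the candidates using these noisy numbers. Let $J$ be the bidder with the highest noisy value $Z=\xi_Jw_J$. She is a candidate. Another bidder $i$ can be one only if her noisy value falls in the window $((1-\delta_{Ji})Z,\,Z]$. Given $J$ and $Z$, that noisy value is uniform on $[0,\min(w_i,Z)]$, so it falls in the window with probability at most $\delta_{Ji}$. By~\eqref{eq:budget}, the expected number of candidates is at most $1+d$.

The noise costs little welfare. Suppose that the best bidder has value $1$, and let $z$ be the highest noisy value among her rivals. With probability $1-z$ she is $J$. Otherwise $J$ has true value at least $z$. So $\E[w_J]\ge\min_z(1-z+z^2)=3/4$, and we obtain a $\frac43(d+1)$-approximation. For $d=1$ this is already $8/3$.

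\paragraph{Final solution: noise with an atom at zero.}
Now let $\xi_j$ be uniform with probability $q\ge\frac12$, and zero otherwise. This thins out the additional candidates, and the expected number of candidates drops to $1+qd$. Welfare suffers less, because when the best bidder drops out, a rival takes her place. We get $\E[w_J]\ge1-\frac1{4q}$. The choice $q=\frac12$ gives the factor $d+2$, and the best $q$ gives $\alpha_d$. For $d=1$, at most one bidder can remove more than half of a given rival's value. A slightly curved distribution exploits this, and improves $\alpha_1\approx2.618$ to $2.6$.

\paragraph{Matroids.}
The greedy set for the noisy values takes the role of $J$. Each of its members accounts for at most $qd$ additional candidates in expectation. Applying this bound inside every set of bidders gives all the inequalities that define $P$.

\section[(d+2)-Approximation for d-self-bounding]{$(d+2)$-Approximation for $d$-self-bounding}\label{sec:upper}

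We now state the Main Theorem in full. In running times, we charge unit cost for operations on real numbers (including roots and logarithms), uniform random draws, queries and independence tests.

\begin{theorem}\label{thm:main}
For every matroid and every $d\ge1$, there is an EPIC-IR $\alpha_d$-approximation for private $d$-self-bounding valuations, where $\alpha_d=(d+2+\sqrt{d^2+4d})/2<d+2$. Moreover:
\begin{itemize}
\item There is a $2.597$-approximation for $1$-self-bounding valuations, and hence for monotone SOS valuations.
\item There is a $(2+\sqrt3)$-approximation for arbitrary SOS valuations.
\item There is a $\frac43(d+2)$-approximation that does not need to know $d$.
\end{itemize}
At the cost of a factor $1+\eps$, each of these mechanisms can be run in expected time polynomial in $n$ and $1/\eps$, and it remains exactly EPIC-IR. For one item or identical items, the $\alpha_d$-approximation runs in polynomial time with no loss.
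\end{theorem}

The mechanism is parameterized by a \emph{noise law}: the distribution function $H$ of a random variable in $[0,1]$ that has an atom at $0$ and no other atom. We set $H(z)=1$ for $z\ge1$. Its performance is governed by
\begin{align*}
\gamma&=\max_{0\le z\le1}(1-z)H(z), \qquad\qquad
\chi(\delta)=\sup_{0<z\le1}\Big(1-\frac{H((1-\delta)z)}{H(z)}\Big),\\
\kappa_d&=\sup\Big\{\sum_{i=1}^n\chi(\delta_i)\ :\ \delta_i\in[0,1],\ \sum_{i=1}^n\delta_i\le d\Big\}.
\end{align*}
Here $\gamma$ will bound the fraction of welfare lost to the noise, and $\kappa_d$ will bound the number of additional candidates. The function $\chi$ is non-negative and non-decreasing, and
\begin{equation}\label{eq:window}
H(z)-H((1-\delta)z)\le\chi(\delta)\,H(z)\qquad\text{for all }z>0,\ \delta\in[0,1].
\end{equation}
For $z\le1$ this is the definition. For $z>1$ the left-hand side is at most $1-H(1-\delta)\le\chi(\delta)$.

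\begin{algorithm}[h]
\renewcommand{\thealgorithm}{PCF}
\caption{\textbf{Perturbed Candidate Filtering}, with noise law $H$ and normalization $\eta\ge1$.}
\label{alg:PCF}
\begin{enumerate}
\item Collect the reported signals, the values $w_j=v_j(\s)$, and the lower estimates $\low{j}{i}$.
\item For $\xi_1,\ldots,\xi_n$ drawn independently from $H$, define
\[
T_i=\tau_i\big((\xi_j\,\low{j}{i})_{j\ne i},\,[n]\big),\qquad c_i=\ind{\xi_iw_i>T_i}.
\]
Bidder $i$ is a \emph{candidate} if $c_i=1$.
\item Let $x_i=\E[c_i]/\eta$, and serve a random independent set with marginals $\x$.
\item Charge bidder $i$ the amount $p_i=\E[c_i\,T_i/\xi_i]/\eta$, where $c_iT_i/\xi_i=0$ if $c_i=0$.
\end{enumerate}
\end{algorithm}

We prove truthfulness and the welfare guarantee first. Section~\ref{sec:feasible} shows that step 3 can be carried out when $\eta\ge1+\kappa_d$.

\begin{lemma}\label{lem:truthful}
Mechanism~\ref{alg:PCF} is EPIC-IR.
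\end{lemma}
\begin{proof}
Fix the truthful reports of the other bidders, and let $w$ be the true value of $i$. Whatever she reports, her utility is $\frac1\eta\E[c_i\cdot(w-T_i/\xi_i)]$, and $T_i$ does not depend on her report. If $\xi_i=0$, then $c_i=0$ for every report. If $\xi_i>0$, the truthful report sets $c_i=1$ exactly when $w-T_i/\xi_i>0$. So truth-telling maximizes the integrand for every noise vector, and makes it non-negative.
\end{proof}

From now on reports are truthful, and $a_j=\xi_jw_j$ denotes the noisy value of $j$. Almost surely the positive entries of $\ba$ are distinct, so Lemma~\ref{lem:greedy} applies.

\begin{lemma}\label{lem:welfare}
We have $\E\big[\sum_ic_iw_i\big]\ge(1-\gamma)\OPT$. Hence Mechanism~\ref{alg:PCF} is an $\frac{\eta}{1-\gamma}$-approximation.
\end{lemma}
\begin{proof}
Let $B=G(\ba,[n])$ and $Z_i=\tau_i(\ba,[n])$. Lower estimates are at most values, so $T_i\le Z_i$. By Lemma~\ref{lem:greedy}(a), every member of $B$ is a candidate. It therefore suffices to bound $\E[\sum_{j\in B}w_j]$.

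Fix an optimal independent set $O$. For $t>0$, let $B_t=\{j\in B:a_j\ge t\}$ and $A_t=\{i\in O\setminus B:Z_i\ge t\}$. By Lemma~\ref{lem:greedy}(b,c), $B_t$ spans every element of $A_t$. The disjoint union $A_t\cup(O\cap B_t)$ is then independent and spanned by $B_t$, so $|A_t|\le|B_t\setminus O|$. Integrating over $t$ gives
\[
\sum_{i\in O\setminus B}Z_i\le\sum_{j\in B\setminus O}a_j\le\sum_{j\in B\setminus O}w_j .
\]
Adding $\sum_{i\in O\cap B}w_i$ to both sides,
\begin{equation}\label{eq:exchange}
\sum_{j\in B}w_j\ \ge\ \sum_{i\in O}\big(\ind{i\in B}\,w_i+\ind{i\notin B}\,Z_i\big).
\end{equation}
Take $i\in O$ with $w_i>0$, and condition on $\xi_{-i}$. This fixes $z=Z_i/w_i$, and $i\notin B$ with probability $H(z)$. The conditional expectation of the $i$-th term in~\eqref{eq:exchange} is thus
\[
w_i\big(1-H(z)+zH(z)\big)=w_i\big(1-(1-z)H(z)\big)\ge(1-\gamma)w_i ,
\]
where the inequality is trivial if $z>1$. Summing over $i\in O$ completes the proof.
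\end{proof}

\subsection{The PCF Mechanism is Feasible}\label{sec:feasible}

\begin{lemma}\label{lem:feasible}
For $d$-self-bounding valuations and every $S\subseteq[n]$,
\[
\sum_{i\in S}\E[c_i]\le(1+\kappa_d)\,\rk(S).
\]
Hence $\x$ is feasible whenever $\eta\ge1+\kappa_d$.
\end{lemma}
\begin{proof}
Let $B=G(\ba,S)$. We claim that for every $i\in S$,
\begin{equation}\label{eq:charge}
\Pr[c_i=1,\ i\notin B]\ \le\ \E\Big[\ind{i\notin B}\sum_{j\in B}\chi(\delta_{ji})\Big].
\end{equation}
The claim implies the lemma. Indeed, \eqref{eq:budget} gives $\sum_i\chi(\delta_{ji})\le\kappa_d$ for every $j$, so
\[
\sum_{i\in S}\E[c_i]\le\E|B|+\E\Big[\sum_{j\in B}\sum_{i\in S}\chi(\delta_{ji})\Big]\le(1+\kappa_d)\,\E|B|\le(1+\kappa_d)\,\rk(S).
\]

To prove~\eqref{eq:charge}, condition on $\xi_{-i}$. This fixes $T_i$, $Z=\tau_i(\ba,S)$ and $B'=G(\ba,S\setminus\{i\})$. By Lemma~\ref{lem:greedy}(a), $i\notin B$ exactly when $a_i\le Z$. A candidate has $a_i>0$, so the event $\{c_i=1,\ i\notin B\}$ is impossible if $Z=0$ or $w_i=0$. Assume that both are positive, and let $z=Z/w_i$ and $\delta=\max_{j\in B'}\delta_{ji}$.

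By Lemma~\ref{lem:greedy}(c), the set $C=\{j\in B':a_j\ge Z\}$ spans $i$. Every $j\in C$ satisfies $\xi_j\low{j}{i}=(1-\delta_{ji})a_j\ge(1-\delta)Z$, and so $T_i\ge(1-\delta)Z$. Using~\eqref{eq:window},
\begin{align*}
\Pr[c_i=1,\ i\notin B\mid\xi_{-i}]
&\le\Pr[(1-\delta)z<\xi_i\le z\mid\xi_{-i}]\\
&\le\chi(\delta)\,H(z)\ \le\ \Pr[i\notin B\mid\xi_{-i}]\cdot\sum_{j\in B'}\chi(\delta_{ji}).
\end{align*}
By Lemma~\ref{lem:greedy}(b), $B'=B$ on the event $i\notin B$. Taking expectations gives~\eqref{eq:charge}.
\end{proof}

\subsection{Choosing the Noise}

For $q\in[\frac12,1)$, let $H_q(z)=1-q+qz$ on $[0,1]$. This noise is uniform with probability $q$, and zero otherwise.

\begin{lemma}\label{lem:linear}
For $H_q$ we have $\gamma=\frac1{4q}$ and $\kappa_d\le qd$.
\end{lemma}
\begin{proof}
With $y=1-z$, we have $(1-z)H_q(z)=y(1-qy)$, which is largest at $y=\frac1{2q}\le1$. Next, $H_q(z)\ge z$ on $[0,1]$, so
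\[
1-\frac{H_q((1-\delta)z)}{H_q(z)}=\frac{q\delta z}{H_q(z)}\le q\delta .
\]
Thus $\chi(\delta)\le q\delta$, and $\kappa_d\le qd$.
\end{proof}

For $d=1$ we use a second law. Let $g=\frac35(\frac25)^{2/3}$. Since $g^3=\frac{108}{3125}$, we have $0.325<g<0.326$. Define
\[
H^\star(z)=\begin{cases}g/(1-z)&\text{if }0\le z\le2/5,\\ z^{2/3}&\text{if }2/5\le z\le1.\end{cases}
\]
The two pieces agree at $2/5$, so $H^\star$ is a noise law.

\begin{lemma}\label{lem:curved}
For $H^\star$ we have $\gamma=g$ and $\kappa_1\le\frac34$.
\end{lemma}
\begin{proof}
The function $(1-z)z^{2/3}$ attains its maximum $g$ at $z=2/5$, so $\gamma=g$.

The derivative of $\ln H^\star(z)$ with respect to $\ln z$ is $\min\{z/(1-z),\,2/3\}$, which is non-decreasing. Hence $H^\star((1-\delta)z)/H^\star(z)$ is smallest at $z=1$, and
\[
\chi(\delta)=1-H^\star(1-\delta)=\begin{cases}1-(1-\delta)^{2/3}&\text{if }\delta\le3/5,\\ 1-g/\delta&\text{if }\delta\ge3/5.\end{cases}
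\]
On $[0,\frac35]$ the function $\chi$ is convex with $\chi(0)=0$, and therefore superadditive.

Let $\sum_i\delta_i\le1$. Suppose first that some coordinate equals $\delta\ge\frac35$. The others sum to at most $1-\delta\le\frac25$, so
\[
\sum_i\chi(\delta_i)\le\chi(\delta)+\chi(1-\delta)=2-\Big(\frac g\delta+\delta^{2/3}\Big).
\]
By the weighted AM--GM inequality,
\[
\frac g\delta+\delta^{2/3}=\frac25\cdot\frac{5g}{2\delta}+\frac35\cdot\frac{5\delta^{2/3}}3\ \ge\ \frac53\Big(\frac{3g}2\Big)^{2/5}\ \ge\ \frac54 .
\]
The last step holds because $(3g/2)^2>0.2376>(3/4)^5$. So the sum is at most $\frac34$.

In the remaining case, the vector lies in the polytope $\{0\le\delta_i\le\frac35,\ \sum_i\delta_i\le1\}$. There the sum is convex, so it is largest at a vertex. Every non-zero vertex has a coordinate equal to $\frac35$, and is covered by the first case.
\end{proof}

\subsection{Polynomial Time Implementation}

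For identical items, the expectations in the mechanism can be computed exactly.

\begin{lemma}\label{lem:exact}
For $m\ge1$ identical items and the noise law $H_q$, Mechanism~\ref{alg:PCF} runs in polynomial time.
\end{lemma}
\begin{proof}
For $t>0$ let $F_i(t)=\Pr[T_i<t]$. This is the probability that fewer than $m$ of the independent events $\xi_j\low{j}{i}\ge t$, $j\ne i$, occur. The $j$-th event has probability $q(1-t/\low{j}{i})$ if $t<\low{j}{i}$, and $0$ otherwise. So $F_i$ is piecewise polynomial, with at most $n$ pieces of degree less than $n$, and dynamic programming over $j$ finds its coefficients. If $w_i=0$ then $x_i=p_i=0$. Otherwise,
\[
x_i=\frac{q}{\eta w_i}\int_0^{w_i}F_i(t)\,dt,\qquad
p_i=\frac q\eta\int_0^{w_i}F_i(t)\Big(1-\ln\frac{w_i}t\Big)\,dt .
\]
To check these formulas, fix $T_i=T<w_i$ and average over $\xi_i$. Then both expressions for $x_i$ equal $\frac q\eta(1-T/w_i)$, and both expressions for $p_i$ equal $\frac q\eta T\ln(w_i/T)$, read as $0$ when $T=0$. The integrals have closed forms on each piece, and Proposition~\ref{prop:polytope} carries out step 3.
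\end{proof}

In general we estimate $\x$ by sampling. The estimate is occasionally infeasible, and simply discarding it would break exact truthfulness. We restore the lost probability using the following result.

\begin{proposition}[Huber~\cite{Huber16}]\label{prop:factory}
Let $C>1$. Given independent flips of a coin with unknown bias $\rho\le\frac1{2C}$, one can produce a flip of bias exactly $C\rho$, using $O(C)$ flips and steps in expectation.
\end{proposition}

\begin{lemma}\label{lem:sampling}
Let $\eps\in(0,1)$ and $H\in\{H_q,H^\star\}$, and suppose that $\x$ is feasible. In expected time polynomial in $n$ and $1/\eps$, one can sample an independent set with marginals exactly $(1-\eps)^2x_i$, and payments with expectations exactly $(1-\eps)^2p_i$.
\end{lemma}
\begin{proof}
For a given noise vector, the greedy algorithm computes all $T_i$ and $c_i$. For the payments, draw one noise vector and charge $(1-\eps)^2c_iT_i/(\eta\xi_i)$.

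A \emph{trial} draws $K=\lceil\frac{n^2}{2\eps^2}\ln\frac{4n^2}\eps\rceil$ noise vectors, and lets $\hat x_i\in[0,1]$ be the average of $c_i/\eta$ over them. Thus $\E[\hat x_i]=x_i$. Call the trial \emph{good} if $(1-\eps)\hat\x$ is feasible, and \emph{bad} otherwise. If $|\hat x_i-x_i|\le\eps/n$ for all $i$, then every non-empty $S$ satisfies
\[
(1-\eps)\sum_{i\in S}\hat x_i\le(1-\eps)(\rk(S)+\eps)\le\rk(S),
\]
and the trial is good. By Hoeffding's inequality, a trial is bad with probability at most $\frac\eps{2n}$. Hence $\rho_i:=(1-\eps)^2\,\E[\hat x_i\ind{\text{bad}}]\le\frac\eps{2n}$. One trial suffices to flip a coin of bias $\rho_i$.

With probability $1-\eps$, run a trial. If it is good, serve an independent set with marginals $(1-\eps)\hat\x$, and otherwise serve nobody. With the remaining probability $\eps$, pick a bidder $i$ uniformly at random, and serve her alone with probability $n\rho_i/\eps$, using Proposition~\ref{prop:factory} with $C=n/\eps$. In total, $i$ is served with probability
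\[
(1-\eps)^2\,\E[\hat x_i\ind{\text{good}}]+\rho_i=(1-\eps)^2x_i .\qedhere
\]
\end{proof}

This implementation multiplies every utility, under every report, by $(1-\eps)^2$. It therefore preserves EPIC-IR.

\subsection[Unknown d]{Unknown $d$}

We use personalized normalization factors, as in~\cite{EFGMM23}. Each bidder $j$ also reports the smallest $d_j\ge1$ for which $v_j$ is $d_j$-self-bounding. We assume $n\ge2$, since one bidder can simply be served.

\begin{lemma}\label{lem:unknown}
Run Mechanism~\ref{alg:PCF} with the noise law $H_{1/2}$, replacing $\eta$ for bidder $i$ by $\eta_i=\frac43\big(1+\frac12\max_{j\ne i}d_j\big)$. The result is feasible and EPIC-IR, and is a $\frac43(d+2)$-approximation, where $d=\max_jd_j$.
\end{lemma}
\begin{proof}
Since $\eta_i$ does not depend on $i$'s report, the proof of Lemma~\ref{lem:truthful} applies. Since $\eta_i\le\frac23(d+2)$ and $\gamma=\frac12$, Lemma~\ref{lem:welfare} gives the approximation factor.

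Let $i^\star$ be a bidder with $d_{i^\star}=d$. Every other bidder has $\eta_i=\frac43(1+\frac d2)$. By Lemmas~\ref{lem:feasible} and~\ref{lem:linear}, $\sum_{i\in S\setminus\{i^\star\}}x_i\le\frac34\rk(S)$ for every $S$. Also $\E[c_{i^\star}]\le\frac12$ and $\eta_{i^\star}\ge2$, so $x_{i^\star}\le\frac14$. Non-empty sets have rank at least $1$, so $\x$ is feasible.
\end{proof}

The proof of Lemma~\ref{lem:sampling} applies unchanged with personalized factors.

\subsection{Putting it All Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $H_q$ with $q=\frac14(1+\sqrt{1+4/d})\in(\frac12,1)$, and set $\eta=1+qd$. By Lemmas~\ref{lem:truthful}--\ref{lem:linear}, the mechanism is EPIC-IR and feasible. Since $4dq^2-2dq-1=0$, its approximation factor is
\[
\frac{1+qd}{1-\frac1{4q}}=1+2qd=\alpha_d .
\]
For $d=1$, use $H^\star$ and $\eta=\frac74$ instead. By Lemma~\ref{lem:curved}, the factor is at most $1.75/0.674<2.597$. The statements about SOS valuations follow from Proposition~\ref{prop:sos} and $\alpha_2=2+\sqrt3$. Lemma~\ref{lem:unknown} handles unknown $d$, and Lemmas~\ref{lem:exact} and~\ref{lem:sampling} give the running times.
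\end{proof}

In particular, a small constant $\eps$ gives a $2.6$-approximation for monotone SOS valuations in expected polynomial time.

\section{Lower Bounds}\label{sec:lower}

All the instances in this section have one item and binary signals.

\begin{theorem}\label{thm:lower}
Suppose that an EPIC-IR mechanism is an $\alpha$-approximation for one of the following classes.
\begin{enumerate}
\item[(a)] Private monotone SOS valuations with three bidders. Then $\alpha\ge15/7$.
\item[(b)] $d$-self-bounding valuations with any number of bidders, for an integer $d\ge1$. Then
\[
\alpha\ \ge\ d+2-\frac1{m+1}-\frac{m^2}{(m+1)(d+m)}\qquad\text{for every integer }m\ge1 .
\]
In particular, $\alpha\ge\max\{d+2-2/\sqrt d,\ d+\frac54\}$.
\item[(c)] Arbitrary SOS valuations with three bidders. Then $\alpha\ge3$.
\end{enumerate}
Parts (b) and (c) hold even if the valuations are public.
\end{theorem}

Throughout, $c=1/\alpha$ and $\eps>0$ is small. We build on the observation behind the lower bounds of~\cite{EFFGK19,EGZ22}: a bidder who can make all her rivals' values vanish must be served with probability at least $c$, however small her own value is. For parts (a) and (b), we start from a profile at which many bidders are tied, so that one of them is rarely served. We then move to a profile at which this bidder is the best, and much of the remaining probability is wasted on bidders of tiny value.

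\subsection{Monotone SOS Valuations}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We pass through four instances, changing the type of one bidder at each step. Every valuation is an affine function with non-negative coefficients or a multiple of a maximum of signals, so it is monotone and SOS.

\emph{Instance $I_1$.} All signals are $1$, and $v_i=\eps+\sum_{j\ne i}s_j$ for each $i$. All three values are $2+\eps$. Some bidder is served with probability at most $\frac13$. As the instance is symmetric, we may call her bidder $3$.

\emph{Instance $I_2$.} Give bidder $3$ the signal $s_3=0$ and the valuation $v_3=2\max(s_1,s_2)$. The values are now $(1+\eps,\,1+\eps,\,2)$. Her value has decreased, so $x_3(I_2)\le\frac13$ by Lemma~\ref{lem:mono}. The approximation guarantee gives
\[
(1+\eps)\big(x_1(I_2)+x_2(I_2)\big)+\tfrac23\ge2c .
\]
The instance is symmetric in bidders $1$ and $2$, so we may assume that $x_1(I_2)\ge(c-\frac13)/(1+\eps)$.

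\emph{Instance $I_3$.} Give bidder $1$ the signal $s_1=0$ and the valuation $v_1=(1+2\eps)s_2$. The values are now $(1+2\eps,\,\eps,\,2)$. Her value has increased, so $x_1(I_3)\ge(c-\frac13)/(1+\eps)$.

\emph{Instance $I_4$.} Give bidder $2$ the signal $s_2=0$ and the constant valuation $\eps/2$. The values are now $(0,\,\eps/2,\,0)$, so $x_2(I_4)\ge c$. Her value is higher in $I_3$, so $x_2(I_3)\ge c$ as well.

We return to $I_3$. The approximation guarantee and $x_3\le1-x_1-x_2$ give
\[
2c\ \le\ 2-(1-2\eps)\,x_1(I_3)-(2-\eps)\,x_2(I_3)\ \le\ 2-\frac{1-2\eps}{1+\eps}\Big(c-\frac13\Big)-(2-\eps)c .
\]
Letting $\eps\to0$ gives $5c\le\frac73$, that is, $\alpha\ge\frac{15}7$.
\end{proof}

\subsection[d-self-bounding Valuations]{$d$-self-bounding Valuations}

Let $k=d+m+1$ and $t=1-\frac{d-\eps}{k-1}$, so that $0<t<1-\eps$ for small $\eps$. There are $k$ \emph{large} bidders. Each large bidder $i$ has her own group $L_i$ of $d$ \emph{small} bidders, and the groups are disjoint. We identify a signal profile with the set $A$ of bidders whose signal is $1$. A \emph{special pair} is a set $\{i,\ell\}$ with $i$ large and $\ell\in L_i$. For a large bidder $j$ and a small bidder $\ell$, define
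\[
v_j(A)=\begin{cases}
1-\eps&\text{if }A=\{j\},\\
t&\text{if }A=\{i\},\ i\ne j\text{ large},\\
0&\text{if $A$ is a special pair},\\
1&\text{otherwise},
\end{cases}
\qquad
v_\ell(A)=\begin{cases}
\eps/2&\text{if $A$ is a special pair, }\ell\in A,\\
0&\text{if $A$ is a special pair, }\ell\notin A,\\
\eps&\text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{lem:construction}
These valuations are $d$-self-bounding.
\end{lemma}
\begin{proof}
Fix a valuation $v$ and a profile $A$. A \emph{lower neighbor} of $A$ is a profile $A'$ that differs from $A$ in one signal and has $v(A')<v(A)$. We must show that the drops $v(A)-v(A')$ to the lower neighbors sum to at most $d\cdot v(A)$. This is immediate when there are at most $d$ lower neighbors.
\begin{itemize}
\item If $|A|\ge4$ or $A$ is a special pair, there is no lower neighbor.
\item If $|A|=1$, every lower neighbor is a special pair containing $A$. There are at most $d$ of these.
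\item If $|A|=3$, every lower neighbor is a special pair contained in $A$. Two such pairs intersect, so they have the same large bidder. Again there are at most $d$.
\item If $A$ is empty or a non-special pair, every lower neighbor is a singleton. A small bidder's valuation has no such neighbor. For a large bidder, $v(A)=1$ and the drops sum to at most $(k-1)(1-t)+\eps=d$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Some large bidder $i$ has $x_i(\emptyset)\le1/k$. Since $v_i(\{i\})<v_i(\emptyset)$, Lemma~\ref{lem:mono} gives $x_i(\{i\})\le1/k$.

For each $\ell\in L_i$, only $\ell$ has positive value at $\{i,\ell\}$, so $x_\ell(\{i,\ell\})\ge c$. Since $v_\ell(\{i\})>v_\ell(\{i,\ell\})$, we also have $x_\ell(\{i\})\ge c$.

Thus at the profile $\{i\}$, the large bidders are served with total probability at most $1-dc$. There bidder $i$ has value $1-\eps$, the other large bidders have value $t$, and the small bidders have value $\eps$. The approximation guarantee gives
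\[
c(1-\eps)\ \le\ x_i(\{i\})+t\big(1-dc-x_i(\{i\})\big)+\eps\ \le\ \frac{1-t}k+t(1-dc)+\eps .
\]
As $\eps\to0$ we have $t\to\frac m{d+m}$ and $t+\frac{1-t}k\to\frac{m+1}{d+m+1}$. Therefore
\[
\alpha\ \ge\ \frac{d+m+1}{m+1}\Big(1+\frac{dm}{d+m}\Big)=d+2-\frac1{m+1}-\frac{m^2}{(m+1)(d+m)} .
\]
For $m=\lfloor\sqrt d\rfloor$, each subtracted term is at most $1/\sqrt d$. For $m=1$, they sum to at most $\frac34$.
\end{proof}

\subsection{Non-monotone SOS Valuations}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
Let $v_1=\eps(1+s_1)(1-s_2)$, $v_2=\eps^2(2-s_2)$ and $v_3=s_1(1-s_2)$. In each function the coefficient of $s_1s_2$ is non-positive, so all three are SOS.

At $(s_1,s_2)=(0,0)$ the values are $(\eps,2\eps^2,0)$, so $x_1\ge c-2\eps$. At $(1,1)$ they are $(0,\eps^2,0)$, so $x_2\ge c$. At $(1,0)$ they are $(2\eps,2\eps^2,1)$, so $x_3\ge c-2\eps$. By Lemma~\ref{lem:mono}, the first two bounds also hold at $(1,0)$. Hence $3c-4\eps\le1$, and letting $\eps\to0$ gives $\alpha\ge3$.
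\end{proof}

\end{document}
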